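# A Short Proof of the Correspondence Theorem for Recursive Probabilistic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olmedo, Kaminski, Katoen and Matheja showed that weakest pre-expectations of recursive probabilistic programs equal expected rewards in a pushdown Markov chain. We give a short, self-contained proof of their theorem that also covers mutual recursion. The proof uses no fixed point theory and no property of the wp-transformer beyond its defining rules. Its only operation on paths is to remove the first step. The main device is a bound on the call stack that expires as soon as the stack is empty. The corresponding results for liberal pre-expectations and expected runtimes follow with little extra work.

## 1. Introduction

Weakest pre-expectations let us compute the average outcome of a probabilistic program from its text [12, 13]. To trust such a computation, we need to know that it agrees with what happens when the program is executed. Recursion makes this agreement less evident. The calculus treats a procedure call as a limit of call-free programs, whereas a machine pushes a return address and jumps.

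Consider the procedure

$$P\ \triangleright\ \{\mathsf{skip}\}\ [1/2]\ \{\mathsf{call}\,P;\ \mathsf{call}\,P;\ \mathsf{call}\,P\}$$

from [15]. The calculus assigns it the termination probability $\sup_n\varphi_n=(\sqrt5-1)/2$, where $\varphi_0=0$ and $\varphi_{n+1}=\frac12+\frac12\varphi_n^3$. The machine assigns it a sum over infinitely many executions with arbitrarily large stacks. The *Correspondence Theorem* of Olmedo et al. [15, Theorem 6.1] says that the two answers agree for every program and every post-expectation.

The purpose of this paper is to prove that theorem more simply. The original proof bounds the stack throughout the execution, splits paths at sequential compositions, and removes the bound using continuity of the semantics. The method that has since become standard [1, 2, 9] characterizes expected rewards as a least fixed point and proves two inequalities by separate arguments.

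Our proof rests on two observations.

1. Fix a stack and attach to each program location the expected reward still to be collected from there. These values already obey the wp-rules for every construct other than a call. In particular, sequential composition needs no reasoning about paths, because the exit of $c_1$ *is* the entry of $c_2$.
2. To handle a call in the main command, bound the stack *only until that call returns*. The bound then affects the callee but not its continuation. Removing it produces exactly the supremum that defines $\mathsf{wp}[\mathsf{call}\,P]$, so no limit has to be moved through a transformer.

What remains is one structural induction and one induction on a natural number, and both prove equalities.

**Organization of the paper.** Sections 2 and 3 recall the language and the calculus. Section 4 defines the operational model and states the theorem. Section 5 contains the entire proof. Section 6 presents extensions, with details in the appendix. Section 7 compares the proof with earlier ones, and Section 8 concludes.

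## 2. Programming Model

The commands of pRGCL [15] are given by

$$c\ ::=\ \mathsf{skip}\ \mid\ x:=E\ \mid\ \mathsf{abort}\ \mid\ \mathsf{if}\,(G)\,\{c\}\,\mathsf{else}\,\{c\}\ \mid\ \{c\}\,[p]\,\{c\}\ \mid\ \mathsf{call}\,P\ \mid\ c;c\,.$$

Here $E$ is an expression, $G$ is a guard, $p\in[0,1]$, and $P$ ranges over a finite set of procedure names. Commands act on a set $\mathcal S$ of variable valuations, called *states*. We write $s[x/E]$ for the state obtained from $s$ by giving $x$ the value of $E$ in $s$.

A *program* $\langle c,\mathcal D\rangle$ consists of a main command $c$ and a body $\mathcal D(P)$ for each procedure $P$. Bodies may call any procedure, so the single-procedure setting of [15, Theorem 6.1] is a special case. We fix an arbitrary program throughout and omit $\mathcal D$ from the notation for transformers.

## 3. Weakest Pre-Expectation Semantics

Let $\mathbb E$ be the set of *expectations* $f\colon\mathcal S\to[0,\infty]$. Arithmetic, order and suprema are pointwise, and $0\cdot\infty=0$. Boldface numbers denote constant expectations, and $[G]$ is the indicator function of $G$.

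For $k\in\mathbb N$, the *$k$-th inlining* of a procedure is defined by

$$\mathsf{call}_0\,P=\mathsf{abort},\qquad \mathsf{call}_{k+1}\,P=\mathcal D(P)^{(k)},$$

where $d^{(k)}$ is the command $d$ with every $\mathsf{call}\,Q$ replaced by $\mathsf{call}_k\,Q$. We also put $d^{(\infty)}=d$. The transformer $\mathsf{wp}[d]\colon\mathbb E\to\mathbb E$ is given by the following rules.

| $d$ | $\mathsf{wp}[d](f)$ |
|---|---|
| $\mathsf{skip}$ | $f$ |
| $x:=E$ | $\lambda s.\,f(s[x/E])$ |
| $\mathsf{abort}$ | $\mathbf 0$ |
| $\mathsf{if}\,(G)\,\{d_1\}\,\mathsf{else}\,\{d_2\}$ | $[G]\cdot\mathsf{wp}[d_1](f)+[\neg G]\cdot\mathsf{wp}[d_2](f)$ |
| $\{d_1\}\,[p]\,\{d_2\}$ | $p\cdot\mathsf{wp}[d_1](f)+(1-p)\cdot\mathsf{wp}[d_2](f)$ |
| $d_1;d_2$ | $\mathsf{wp}[d_1](\mathsf{wp}[d_2](f))$ |
| $\mathsf{call}\,P$ | $\sup_{k\in\mathbb N}\mathsf{wp}[\mathsf{call}_k\,P](f)$ |

Inlinings contain no calls, so the rules define $\mathsf{wp}$ first on call-free commands and then on all commands.

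## 4. Operational Semantics

We use the pushdown Markov chain of [15, Section 6], with its labeling spelled out.

**Control flow.** An *occurrence* is a node of the syntax tree of $c$ or of a procedure body. Each occurrence that is not a sequential composition carries its own label. A *location* is a label or the symbol $\downarrow$, which marks the end of a body or of $c$. Every occurrence $d$ has an entry location $\mathsf{init}(d)$ and an exit location $\mathsf{next}(d)$, determined as follows.

- If $d$ carries a label, then $\mathsf{init}(d)$ is that label.
- If $d$ is $c$ or a whole body, then $\mathsf{next}(d)={\downarrow}$.
- If $d$ is a conditional or probabilistic choice with branches $d_1,d_2$, then $\mathsf{next}(d_1)=\mathsf{next}(d_2)=\mathsf{next}(d)$.
- If $d=d_1;d_2$, then $\mathsf{init}(d)=\mathsf{init}(d_1)$, $\mathsf{next}(d_1)=\mathsf{init}(d_2)$ and $\mathsf{next}(d_2)=\mathsf{next}(d)$.

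In the notation of [15], $\mathsf{succ}_1$ of an atomic statement is its exit, and $\mathsf{succ}_1,\mathsf{succ}_2$ of a choice are the entries of its branches.

**Transitions.** A *stack* is a finite word of locations, with its top on the right. We leave out the bottom marker and write $\varepsilon$ for the empty stack. A *configuration* is either a triple $(\ell,w,s)$ of a location, a stack and a state, or a final configuration $(\mathsf{Term},\varepsilon,s)$. For a labeled occurrence $d$, the configuration $(\mathsf{init}(d),w,s)$ moves as follows, with probability one unless stated otherwise.

| $d$ | successor |
|---|---|
| $\mathsf{skip}$ | $(\mathsf{next}(d),w,s)$ |
| $x:=E$ | $(\mathsf{next}(d),w,s[x/E])$ |
| $\mathsf{abort}$ | $(\mathsf{init}(d),w,s)$ |
| $\mathsf{if}\,(G)\,\{d_1\}\,\mathsf{else}\,\{d_2\}$ | $(\mathsf{init}(d_1),w,s)$ if $s\models G$, and $(\mathsf{init}(d_2),w,s)$ otherwise |
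| $\{d_1\}\,[p]\,\{d_2\}$ | $(\mathsf{init}(d_1),w,s)$ with probability $p$, and $(\mathsf{init}(d_2),w,s)$ with probability $1-p$ |
| $\mathsf{call}\,P$ | $(\mathsf{init}(\mathcal D(P)),\,w\cdot\mathsf{next}(d),\,s)$ |

In addition, $(\downarrow,w\ell,s)$ *returns* to $(\ell,w,s)$, and $(\downarrow,\varepsilon,s)$ moves to $(\mathsf{Term},\varepsilon,s)$, both with probability one. Final configurations have no successors.

**Rewards.** A *path* $\pi$ is a finite sequence of zero or more consecutive transitions from a given configuration, and $\mathsf{Prob}(\pi)$ is the product of their probabilities. A *run* is a path that ends in a final configuration. We write $s_\pi$ for its last state. Given $f\in\mathbb E$, the configuration $(\mathsf{Term},\varepsilon,s)$ has reward $f(s)$ and all others have reward zero. The expected reward for reaching a final configuration is therefore

$$\mathsf{ExpRew}(f)(s)=\sum_{\pi\text{ run from }(\mathsf{init}(c),\,\varepsilon,\,s)}\mathsf{Prob}(\pi)\cdot f(s_\pi).$$

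**Theorem 4.1 (Correspondence Theorem [15]).** *For every program $\langle c,\mathcal D\rangle$, every $f\in\mathbb E$ and every $s\in\mathcal S$,*

$$\mathsf{ExpRew}(f)(s)=\mathsf{wp}[c](f)(s).$$

## 5. Proof of the Correspondence Theorem

Fix $f\in\mathbb E$. All sums in this section have terms in $[0,\infty]$, so they may be regrouped freely.

### 5.1 Bounding the Stack

**Definition 5.1.** The *height* of a path is the largest stack size that it attains before its stack is first empty. A path that starts with the empty stack has height $0$.

For example, a path with stack sizes $1,2,1,0,1,2,3$ has height $2$. For $n\in\mathbb N\cup\{\infty\}$, define the expectation $V_n(\ell,w)$ by

$$V_n(\ell,w)(s)=\sum_{\substack{\pi\text{ run from }(\ell,w,s)\\ \text{of height}\,\le\, n}}\mathsf{Prob}(\pi)\cdot f(s_\pi),$$

and write $V$ for $V_\infty$. Call a pair $(n,w)$ *admissible* if $n=\infty$ or $1\le|w|\le n$.

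**Lemma 5.2.**

- (a) *$V_n(\ell,\varepsilon)=V(\ell,\varepsilon)$, and $V_n(\ell,w)=\mathbf 0$ if $|w|>n$.*
- (b) *$V(\ell,w)=\sup_{n\in\mathbb N}V_n(\ell,w)$.*
- (c) *If $(n,w)$ is admissible and $\ell$ is a location, then*

$$V_n(\ell,w)(s)=\sum_{(\ell,w,s)\xrightarrow{\,p\,}(\ell',w',s')}p\cdot V_n(\ell',w')(s').$$

*Proof.* Part (a) is immediate from Definition 5.1. For (b), a nonnegative sum is the supremum of its finite subsums, and finitely many runs have a common finite bound on their heights. For (c), group the runs by their first transition. Removing that transition from a run $\pi$ leaves a run $\pi'$ with the same last state. If $w\neq\varepsilon$, the height of $\pi$ is the maximum of $|w|$ and the height of $\pi'$. So for admissible $(n,w)$, the run $\pi$ has height at most $n$ if and only if $\pi'$ does. ∎

### 5.2 From Calls to Commands

**Lemma 5.3.** *Let $(n,w)$ be admissible and let $k\in\mathbb N\cup\{\infty\}$. If*

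$$V_n(\mathsf{init}(d),w)=\mathsf{wp}[d^{(k)}]\big(V_n(\mathsf{next}(d),w)\big)\tag{$\ast$}$$

*holds for every occurrence $d$ of a call, then it holds for every occurrence $d$.*

*Proof.* Write $v(\ell)=V_n(\ell,w)$ and use induction on $d$. Calls are covered by the assumption.

*No-op and assignment.* Equation $(\ast)$ is Lemma 5.2(c).

*Abort.* No run starts at $\mathsf{init}(d)$, so both sides are $\mathbf 0$.

*Choices.* Let $q=[G]$ for a conditional and $q=p$ for a probabilistic choice. Both branches have exit $\mathsf{next}(d)$, so

$$\begin{aligned}
v(\mathsf{init}(d))
&=q\cdot v(\mathsf{init}(d_1))+(1-q)\cdot v(\mathsf{init}(d_2))&&\{\text{Lemma 5.2(c)}\}\\
&=q\cdot\mathsf{wp}[d_1^{(k)}]\big(v(\mathsf{next}(d))\big)+(1-q)\cdot\mathsf{wp}[d_2^{(k)}]\big(v(\mathsf{next}(d))\big)&&\{\text{I.H.}\}\\
&=\mathsf{wp}[d^{(k)}]\big(v(\mathsf{next}(d))\big)&&\{\text{def. of }\mathsf{wp}\}.
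\end{aligned}$$

*Sequential composition.* For $d=d_1;d_2$ we have $\mathsf{next}(d_1)=\mathsf{init}(d_2)$. The induction hypothesis for $d_1$ and then for $d_2$ gives

$$v(\mathsf{init}(d))=\mathsf{wp}[d_1^{(k)}]\big(v(\mathsf{init}(d_2))\big)=\mathsf{wp}[d_1^{(k)}]\Big(\mathsf{wp}[d_2^{(k)}]\big(v(\mathsf{next}(d))\big)\Big),$$

which is $(\ast)$. ∎

### 5.3 Procedure Calls

A call made with room for $k$ more stack symbols behaves like the $k$-th inlining.

**Lemma 5.4.** *Let $k\in\mathbb N$, let $w$ be a stack, and put $n=|w|+k$. For every procedure $P$ and location $\ell$,*

$$V_n\big(\mathsf{init}(\mathcal D(P)),\,w\ell\big)=\mathsf{wp}[\mathsf{call}_k\,P]\big(V_n(\ell,w)\big).$$

*Proof.* We use induction on $k$, for all $w$, $P$ and $\ell$ at once. For $k=0$ both sides are $\mathbf 0$, since $|w\ell|>n$ and $\mathsf{call}_0\,P=\mathsf{abort}$.

Now let $n=|w|+k+1$ and put $u=w\ell$. Then $n=|u|+k$ and $(n,u)$ is admissible. For every occurrence $d$ of a call, say to $Q$, Lemma 5.2(c) and the induction hypothesis give

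$$V_n(\mathsf{init}(d),u)=V_n\big(\mathsf{init}(\mathcal D(Q)),\,u\cdot\mathsf{next}(d)\big)=\mathsf{wp}[\mathsf{call}_k\,Q]\big(V_n(\mathsf{next}(d),u)\big).$$

This is the assumption of Lemma 5.3 for $(n,u)$ and $k$. Applying that lemma to the body of $P$, we obtain

$$V_n\big(\mathsf{init}(\mathcal D(P)),u\big)=\mathsf{wp}[\mathcal D(P)^{(k)}]\big(V_n(\downarrow,u)\big).$$

Finally, $\mathcal D(P)^{(k)}=\mathsf{call}_{k+1}\,P$ by definition, and $V_n(\downarrow,u)=V_n(\ell,w)$ by Lemma 5.2(c). ∎

*Proof of Theorem 4.1.* Let $d$ be an occurrence of $\mathsf{call}\,P$ and let $\ell=\mathsf{next}(d)$. Reading $\ell$ also as a one-symbol stack, we have

$$\begin{aligned}
V(\mathsf{init}(d),\varepsilon)
&=V\big(\mathsf{init}(\mathcal D(P)),\ell\big)&&\{\text{Lemma 5.2(c)}\}\\
&=\sup\nolimits_n V_n\big(\mathsf{init}(\mathcal D(P)),\ell\big)&&\{\text{Lemma 5.2(b)}\}\\
&=\sup\nolimits_n\mathsf{wp}[\mathsf{call}_n\,P]\big(V_n(\ell,\varepsilon)\big)&&\{\text{Lemma 5.4}\}\\
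&=\sup\nolimits_n\mathsf{wp}[\mathsf{call}_n\,P]\big(V(\ell,\varepsilon)\big)&&\{\text{Lemma 5.2(a)}\}\\
&=\mathsf{wp}[\mathsf{call}\,P]\big(V(\ell,\varepsilon)\big)&&\{\text{def. of }\mathsf{wp}\}.
\end{aligned}$$

Thus Lemma 5.3 applies with $n=k=\infty$ and $w=\varepsilon$. For the main command it yields

$$\mathsf{ExpRew}(f)=V(\mathsf{init}(c),\varepsilon)=\mathsf{wp}[c]\big(V(\downarrow,\varepsilon)\big).$$

The only run from $(\downarrow,\varepsilon,s)$ is the single step to $(\mathsf{Term},\varepsilon,s)$, so $V(\downarrow,\varepsilon)=f$. ∎

The fourth equality in the calculation is where Definition 5.1 matters. With a bound on the whole run, the continuation $V_n(\ell,\varepsilon)$ would depend on $n$. For $c=\mathsf{call}\,P;\mathsf{call}\,P$ we would then arrive at $\sup_n\mathsf{wp}[\mathsf{call}_n\,P](\mathsf{wp}[\mathsf{call}_n\,P](f))$, and would need continuity to separate the two limits.

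**Example.** Take the procedure of Section 1, with $c=\mathsf{call}\,P$ and $f=\mathbf 1$. By Lemma 5.4, the runs of $c$ whose stack size never exceeds $n$ have total probability $\varphi_n$. For $n=1$ the first coin flip must select $\mathsf{skip}$, which gives $1/2$. For $n=2$ it may instead select three calls that all skip, which gives $1/2+1/16$. △

## 6. Extensions

**Algebraic properties.** Theorem 4.1 expresses $\mathsf{wp}[c](f)(s)$ as a sum of values of $f$, with nonnegative coefficients that do not depend on $f$. Hence $\mathsf{wp}[c]$ is monotone, linear and, by monotone convergence, continuous. These properties [15, Lemma 3.1] are now consequences of the theorem.

**Random samplings.** Let $x:=\mu$ draw a value from a discrete distribution $\mu_s$, with

$$\mathsf{wp}[x:=\mu](f)(s)=\sum\nolimits_a\mu_s(a)\cdot f(s[x/a]).$$

Operationally, it moves to its exit and the state $s[x/a]$ with probability $\mu_s(a)$. The new case of Lemma 5.3 is again Lemma 5.2(c), so Theorem 4.1 remains valid.

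**Liberal pre-expectations.** The transformer $\mathsf{wlp}$ acts on expectations $g\le\mathbf 1$. It has the rules of $\mathsf{wp}$, except that $\mathsf{wlp}[\mathsf{abort}](g)=\mathbf 1$ and $\mathsf{wlp}[\mathsf{call}\,P](g)=\inf_k\mathsf{wlp}[\mathsf{call}_k\,P](g)$. It adds the probability of nontermination to the expected reward.

**Corollary 6.1.** *For $g\le\mathbf 1$, we have $\mathsf{wlp}[c](g)=\mathsf{ExpRew}(g)+\big(\mathbf 1-\mathsf{ExpRew}(\mathbf 1)\big)$.*

*Proof.* See Appendix A.1. ∎

**Expected runtimes.** An *environment* $\eta$ assigns to each procedure a map $\eta_P\colon\mathbb E\to\mathbb E$ that is *continuous*, i.e., preserves suprema of increasing sequences. The transformer $\mathsf{ert}_\eta$ has the rules of $\mathsf{wp}$ with two changes. It adds $\mathbf 1$ in the rules for $\mathsf{skip}$, assignments and conditionals, and $\mathsf{ert}_\eta[\mathsf{call}\,P]=\eta_P$. Following [15], we put $\mathsf{ert}=\mathsf{ert}_{\eta^*}$, where $\eta^*$ is the least fixed point of

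$$F(\eta)_P(t)=\mathbf 1+\mathsf{ert}_\eta[\mathcal D(P)](t).$$

Given $t\in\mathbb E$, let $r_t$ be the reward that is $1$ at the labels of no-ops, assignments, conditionals and calls, $t(s)$ at $(\mathsf{Term},\varepsilon,s)$, and $0$ elsewhere.

**Theorem 6.2.** *For every $t\in\mathbb E$ and $s\in\mathcal S$,*

$$\mathsf{ert}[c](t)(s)=\sum_{\pi\text{ path from }(\mathsf{init}(c),\,\varepsilon,\,s)}\mathsf{Prob}(\pi)\cdot r_t(\mathrm{last}(\pi)),$$

*where $\mathrm{last}(\pi)$ is the last configuration of $\pi$.*

*Proof.* See Appendix A.2. ∎

The sum is the expected total reward. It must range over all paths and not only over runs: the procedure $P\triangleright\mathsf{call}\,P$ has infinite runtime and no run. We also recover Theorems 5.2 and 5.3 of [15].

**Corollary 6.3.**

- (a) *$\mathsf{ert}[c](t)=\mathsf{ert}[c](\mathbf 0)+\mathsf{wp}[c](t)$.*
- (b) *If the program contains no $\mathsf{abort}$ and $\mathsf{ert}[c](\mathbf 0)(s)<\infty$, then $\mathsf{wp}[c](\mathbf 1)(s)=1$.*

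*Proof.* See Appendix A.3. ∎

## 7. Related Work

**Proofs by truncation.** Theorem 4.1 is due to Olmedo et al. [15], and so is the idea of matching a stack bound with an inlining depth. Their proof (Appendix A.10 of the arXiv version) has an induction on the bound, with a structural induction inside both the base case and the step. It decomposes paths into prefixes and suffixes. Its passage to the limit rests on their Theorem 3.1, and hence on continuity in both the post-expectation and the semantic environment. Lemma 5.3 replaces the path decompositions, and Definition 5.1 removes the need for continuity. Earlier correspondence theorems for loops are due to Gretz et al. [7] and Kaminski et al. [10]. Ngo et al. [14] relate an expected cost transformer for programs with procedures to a Markov decision process.

**Proofs by least fixed points.** Hölzl [9] and Batz et al. [1, 2] use the fact that expected rewards form the least solution of the Bellman equations. The calculus of [1] is also extended to recursive procedures. Recent work in this line includes the mechanized foundations of Bøving and Matheja [3], and the soundness theorem of Körner et al. [11], which is conditional on such a least fixed point property. Applied to Theorem 4.1, the method has four steps:

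1. Prove the least-solution property of expected rewards.
2. Prove $\mathsf{wp}[\mathsf{call}\,P]=\mathsf{wp}[\mathcal D(P)]$ from the definition by inlining, by a continuity argument.
3. Extend $\mathsf{wp}$ to configurations with stacks and check the Bellman equations. This gives one inequality.
4. Prove the other inequality by induction on commands and approximants, using monotonicity.

Our argument is about the size of step 4 together with the elementary Lemma 5.2. Because the stack bound turns the inequality of step 4 into an equality, we need no leastness argument, no unfolding law and no extension of $\mathsf{wp}$ to configurations. The fixed point method has the advantage of also handling nondeterministic choice, which pRGCL does not have.

**Annotations and pushdown systems.** Lemma 5.3 is a quantitative form of Floyd's method of attaching assertions to program points [6], and Lemma 5.2(c) is ordinary first-step analysis. Defining recursion through finite approximations is classical; [15] follows Hehner [8]. For probabilistic pushdown automata and recursive Markov chains, Esparza et al. [4] and Etessami and Yannakakis [5] describe termination probabilities as least solutions of polynomial systems. The ingredient for which we know no earlier source is the use of an expiring stack bound to avoid continuity.

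## 8. Conclusion

We have derived the Correspondence Theorem directly from the definitions of the two semantics, by a structural induction on commands and an induction on the available stack space. The proof allows mutual recursion and infinite expectations, and it carries over to expected runtimes. Since it needs only nonnegative sums and finite paths, it should also be easy to mechanize.

## A. Appendix

The appendix concerns Section 6 only. The proof of Theorem 4.1 does not depend on it.

### A.1 Liberal Pre-Expectations

*Proof of Corollary 6.1.* We claim that for every command $d$ and every $g\le\mathbf 1$, the expectation $\mathsf{wlp}[d](g)$ takes values in $[0,1]$ and

$$\mathsf{wp}[d](\mathbf 1-g)=\mathbf 1-\mathsf{wlp}[d](g).$$

For call-free $d$ we use structural induction. The atomic cases are immediate. The two choices are convex combinations. For $d_1;d_2$, apply the hypothesis to $d_2$ with $g$, and then to $d_1$ with $\mathsf{wlp}[d_2](g)$. The claim for calls follows from $\sup_k(1-x_k)=1-\inf_kx_k$, and the same induction then covers all commands.

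By Theorem 4.1, we get $\mathsf{ExpRew}(\mathbf 1-g)=\mathbf 1-\mathsf{wlp}[c](g)$. Taking $g=\mathbf 0$ shows that $\mathsf{ExpRew}(\mathbf 1)$ is finite. Hence $\mathsf{ExpRew}(\mathbf 1-g)=\mathsf{ExpRew}(\mathbf 1)-\mathsf{ExpRew}(g)$, and the result follows. ∎

### A.2 Expected Runtimes

Since $\mathsf{ert}$ is *defined* by a fixed point, we first rewrite that fixed point as a limit. We use Kleene's theorem [16]: in a partial order with a least element $\bot$ and suprema of increasing sequences, a continuous self-map $F$ has least fixed point $\sup_kF^k(\bot)$. Environments form such an order pointwise, with $\bot_P(t)=\mathbf 0$.

**Lemma A.1.** *Let $\alpha^0_P(t)=\mathbf 1$ and $\alpha^{k+1}=F(\alpha^k)$. Then $\eta^*$ exists and equals $\sup_k\alpha^k$.*

*Proof.* Let environments $\eta^j$ increase to $\eta$, and let expectations $t_j$ increase to $t$. We show by induction on $d$ that $\mathsf{ert}_{\eta^j}[d](t_j)$ increases to $\mathsf{ert}_\eta[d](t)$. For a call, the sequence $\eta^j_P(t_j)$ is increasing, and

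$$\sup\nolimits_j\eta_P^j(t_j)=\sup\nolimits_i\sup\nolimits_j\eta_P^i(t_j)=\sup\nolimits_i\eta_P^i(t)=\eta_P(t).$$

For $d_1;d_2$, apply the hypothesis to $d_2$, and then to $d_1$ with the resulting sequence. The other rules use only constants, substitution, sums and multiplication by fixed weights, all of which preserve increasing limits.

Taking $\eta^j$ constant shows that $F(\eta)$ is an environment. Taking $t_j$ constant shows that $F$ is continuous, so $\eta^*=\sup_kF^k(\bot)$. Finally, $\bot\le\alpha^0\le F(\bot)$ gives $F^k(\bot)\le\alpha^k\le F^{k+1}(\bot)$. ∎

*Proof of Theorem 6.2.* Let $U_n(\ell,w)(s)$ be the sum of $\mathsf{Prob}(\pi)\cdot r_t(\mathrm{last}(\pi))$ over all paths from $(\ell,w,s)$ of height at most $n$. A path whose stack is never empty has its largest stack size as its height. Write $U=U_\infty$.

Lemma 5.2 holds for $U_n$ with the same proof, except that the path without transitions adds $r_t(\ell,w,s)$ to the right-hand side of (c). Lemma 5.3 then holds with $U_n$ in place of $V_n$ and $\mathsf{ert}_\eta[d]$ in place of $\mathsf{wp}[d^{(k)}]$, for any environment $\eta$. Indeed, the new summand supplies exactly the $\mathbf 1$ in the rules for no-ops, assignments and conditionals, and every path from an $\mathsf{abort}$ ends with reward zero.

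The counterpart of Lemma 5.4 is that, for $n=|w|+k$,

$$\mathbf 1+U_n\big(\mathsf{init}(\mathcal D(P)),w\ell\big)=\alpha_P^k\big(U_n(\ell,w)\big).\tag{$\dagger$}$$

For $k=0$ both sides are $\mathbf 1$. For the step to $k+1$, let $n=|w|+k+1$ and $u=w\ell$. Every occurrence $d$ of a call, say to $Q$, satisfies

$$U_n(\mathsf{init}(d),u)=\mathbf 1+U_n\big(\mathsf{init}(\mathcal D(Q)),u\cdot\mathsf{next}(d)\big)=\alpha_Q^k\big(U_n(\mathsf{next}(d),u)\big)$$

by the induction hypothesis. Lemma 5.3 with $\eta=\alpha^k$, followed by the return step, now gives

$$\mathbf 1+U_n\big(\mathsf{init}(\mathcal D(P)),u\big)=\mathbf 1+\mathsf{ert}_{\alpha^k}[\mathcal D(P)]\big(U_n(\downarrow,u)\big)=\alpha_P^{k+1}\big(U_n(\ell,w)\big).$$

This proves $(\dagger)$. For an occurrence $d$ of $\mathsf{call}\,P$ with exit $\ell$, we obtain

$$\begin{aligned}
U(\mathsf{init}(d),\varepsilon)
&=\sup\nolimits_n\big(\mathbf 1+U_n(\mathsf{init}(\mathcal D(P)),\ell)\big)&&\{\text{Lemma 5.2(c), (b)}\}\\
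&=\sup\nolimits_n\alpha_P^n\big(U(\ell,\varepsilon)\big)&&\{(\dagger),\ \text{Lemma 5.2(a)}\}\\
&=\eta_P^*\big(U(\ell,\varepsilon)\big)&&\{\text{Lemma A.1}\}.
\end{aligned}$$

Lemma 5.3 with $\eta=\eta^*$ yields $U(\mathsf{init}(c),\varepsilon)=\mathsf{ert}[c](U(\downarrow,\varepsilon))$, and $U(\downarrow,\varepsilon)=t$. ∎

### A.3 Runtime and Termination

*Proof of Corollary 6.3.* For (a), split the sum in Theorem 6.2 into runs and other paths. By Theorem 4.1, the runs contribute $\mathsf{wp}[c](t)(s)$. The other paths contribute the whole sum for $t=\mathbf 0$, which is $\mathsf{ert}[c](\mathbf 0)(s)$.

For (b), make the final configurations absorbing and consider the trajectories of the Markov chain from $(\mathsf{init}(c),\varepsilon,s)$. By Theorem 6.2 and monotone convergence, $\mathsf{ert}[c](\mathbf 0)(s)$ is the expected number of visits to configurations of reward one. If it is finite, almost every trajectory makes finitely many calls, and hence finitely many returns.

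List the finitely many labels in preorder. In the absence of $\mathsf{abort}$, a step from a nonfinal configuration that is neither a call nor a return goes from a label to a later label, from a label to $\downarrow$, or from $\downarrow$ to $\mathsf{Term}$. So almost every trajectory reaches $\mathsf{Term}$. The runs therefore have total probability one, and Theorem 4.1 gives $\mathsf{wp}[c](\mathbf 1)(s)=1$. ∎
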